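# Unstable non-radial oscillations of neutron stars with arbitrarily weak anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-radial modes of neutron stars with a quasilocal anisotropic pressure were first computed in the Cowling approximation. Later computations in full general relativity found that some low $p$-modes grow in certain ranges of the anisotropy parameter. We derive the high-overtone spectrum of the fully relativistic problem analytically and prove that this instability has no threshold. For a polytropic envelope of non-integer index $N$, the imaginary part of the frequency is asymptotically an explicit multiple of $\omega^{-6N-10}\sin 2\omega T_g$, where $T_g$ is the light travel time from the centre to the surface. Outside explicit degenerate cases, a positive fraction of the overtones of every multipole $l\ge2$ is therefore unstable, whatever the sign and strength of the anisotropy. For self-bound stars the growth rate is of order $\omega^{-4}$, and its leading term is non-negative for either sign of the anisotropy.

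## 1 Introduction

Gravitational-wave asteroseismology aims to infer the state of dense matter from the modes of compact stars. Solid phases, superfluidity and magnetic fields can all make the pressure anisotropic. This is often modelled by a quasilocal equation of state of the type proposed in [1].

Doneva and Yazadjiev [2] derived the non-radial perturbation equations of such stars in the Cowling approximation and computed the $f$, $p_1$ and $p_2$ frequencies. A frozen metric carries no radiation, so their calculation cannot decide whether gravitational waves damp or drive the modes.

The problem was taken to full general relativity in [3] and by Lau, Ajith, Guedes and Yagi [4], whose equations reduce to those of [2]. The $w$-modes were added in [5]. Lau et al. found numerically that some $l=2$ $p$-modes grow in certain ranges of the anisotropy parameter, and showed why the usual stability argument fails. They also noted that a test of stability would involve infinitely many overtones. The instability has since been described as an effect of sufficiently large anisotropy [6]. To our knowledge, neither its existence nor its extent has been established analytically.

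Here we compute the complex frequencies of all sufficiently high $p$-modes, with no assumption of weak gravity or weak anisotropy. The imaginary part of a frequency is governed by the product of two amplitudes, for the emission and for the absorption of a gravitational wave. For a perfect fluid this product describes damping. In the quasilocal models the two amplitudes differ at leading order, and the product has the opposite sign infinitely often.

Several of our tools are classical. The reduction to two wave equations follows the isotropic work [7, 8], and we use Bessel-type expansions [9] and formal decoupling of differential systems [10]. The real parts of the frequencies take Tassoul's form [11]. That the surface controls a high-frequency spectrum is known for $w$-modes [12].

Section 2 specifies the equilibria and section 3 the perturbation equations. In section 4 we construct high-frequency solutions, from which section 5 obtains the spectrum. Section 6 contains our conclusions.

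## 2 Equilibrium anisotropic configurations

We set $G=c_{\rm light}=1$ and take

$$ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2,\qquad T_{ab}=(\rho+q)u_au_b+qg_{ab}+\sigma k_ak_b .$$

Here $p$ and $q$ are the radial and transverse pressures, $\sigma=p-q$, and $k^a$ is the unit radial vector. Write

$$\mu=2m/r,\quad f=e^{-2\Lambda}=1-\mu,\quad w=\rho+p,\quad w_t=\rho+q,\quad c^2=dp/d\rho .$$

The field equations give

$$m'=4\pi r^2\rho,\qquad \Phi'=\frac{m+4\pi r^3p}{r^2f},\qquad p'=-w\Phi'-\frac{2\sigma}{r},$$

$$\Lambda'+\Phi'=\frac{4\pi rw}{f},\qquad 8\pi q=f\Big(\Phi''+\Phi'^2-\Phi'\Lambda'+\frac{\Phi'-\Lambda'}{r}\Big).\tag{1}$$

The anisotropy is $\sigma=p\,s(\mu)$, with $s$ smooth and $s(0)=0$. We write $s_\mu=ds/d\mu$. The choice in [1, 2] is $s=\lambda\mu$, and the "H-model" of [4] is $s=\lambda\mu^2$.

The star has mass $M$ and finite radius $R>2M$, and it is smooth at the centre. For $r<R$ we assume $p>0$, $w_t>0$ and $0<c<1$. The function $\rho(p)$ is smooth for $p>0$, and the surface is of one of two types.

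- **(P) Polytropic envelope.** Near $p=0$ we have $\rho=\vartheta^N\hat\rho(\vartheta)$, where $\vartheta=p^{1/(N+1)}$, $\hat\rho$ is smooth, $\hat\rho(0)>0$, and $N>0$ is not an integer. The polytrope EOS II of [2, 4] is of this type, with $N=1/1.34$.
- **(S) Self-bound matter.** The function $\rho(p)$ is smooth up to $p=0$, with $\rho(R)>0$ and $0<c(R)<1$.

The travel times of light and sound from the centre are

$$r_*=\int_0^re^{\Lambda-\Phi}dr,\qquad r_s=\int_0^r\frac{e^{\Lambda-\Phi}}{c}\,dr .$$

Their surface values satisfy $0<T_g<T_s<\infty$. We measure depth by $z=T_g-r_*$ and denote $d/dz$ by a dot.

In case (P), let $\mathcal A$ be the algebra of functions that have a termwise differentiable expansion at $z=0$ in the powers $z^{j+k(N+1)}$, with integers $j,k\ge0$. We have

$$(N+1)\vartheta'=-w\vartheta^{-N}\Phi'-2\vartheta s/r,$$

and the right side is negative at $R$. Iterating the integral forms of this equation and of (1) from the surface shows that $r$, $m$, $\Phi$, $\Phi'$, $\Lambda$, $w/z^N$, $p/z^{N+1}$ and $c^2/z$ lie in $\mathcal A$. Their derivatives lie in $\mathcal A+w\mathcal A$. To leading order,

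$$c^2\simeq gz,\quad w\simeq w_0z^N,\qquad g=\frac{M}{NR^2},\quad w_0=\rho_*g^N,\quad \rho_*=\lim_{p\to0}\frac{\rho}{c^{2N}} .$$

In case (S), $\mathcal A$ denotes the smooth functions.

## 3 Perturbation equations in full general relativity

### Field equations and boundary conditions

Fix $l\ge2$. All amplitudes multiply $Y_{lm}e^{-i\omega t}$, so a mode grows when $\operatorname{Im}\omega>0$. In Regge–Wheeler gauge,

$$\delta g_{ab}dx^adx^b=-\big(e^{2\Phi}Hdt^2+4f^{-1}\partial_t\eta\,dt\,dr+e^{2\Lambda}Hdr^2+r^2Kd\Omega^2\big).$$

The displacement has radial component $\xi$ and covariant angular components $-V\partial_AY_{lm}$. Eulerian and Lagrangian variations are denoted by $\delta$ and $\Delta$.

As in [2, 4], $\delta k^a$ has no angular part, and

$$\delta p=c^2\delta\rho,\qquad \delta\sigma=s\,\delta p-\epsilon\,ps_\mu fH.\tag{2}$$

The value $\epsilon=1$ is the prescription $\delta\mu=-fH$ of [4]. The value $\epsilon=0$ retains $\delta\mu=0$, as in [2]. We require $\epsilon s_\mu(0)=0$, which is the central regularity condition found in [4].

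Define

$$L=l(l+1),\quad \varpi=\omega^2e^{-2\Phi},\quad S=H-K,\quad \Xi=rK-2\eta,\quad D=\tfrac L2-f+rf\Phi',$$

$$a=\frac\xi r-\frac K2,\qquad e_r=\xi'+\Lambda'\xi-\frac H2,\qquad e_t=a+\frac{LV}{2r^2}.$$

In these variables the Einstein and conservation equations of [4] read

$$\eta'+(\Lambda'+\Phi')\eta=\tfrac12(H+K)-8\pi w_tV,\tag{3a}$$

$$K'+\Big(\frac1r-\Phi'\Big)K-\frac Hr-\frac{L\eta}{fr^2}=-\frac{8\pi w\xi}{f},\tag{3b}$$

$$S'+2\Phi'H+2\varpi\eta/f=0,\tag{3c}$$

$$D(H+r\Phi'K)+8\pi r^2\Delta p+16\pi r\sigma\xi=(\tfrac L2-1)K+(\tfrac L2\Phi'-\varpi r)\Xi,\tag{3d}$$

$$\varpi w_tV=-\delta q-\tfrac12wH,\tag{3e}$$

$$\Delta\rho=-we_r-2w_te_t,\tag{3f}$$

$$\delta p'+(\delta\rho+\delta p)\Phi'+\frac{2\delta\sigma}{r}+\frac w2H'-\sigma K'=\frac{\varpi w}{f}(\xi-2\eta).\tag{3g}$$

A quasinormal mode is regular at the centre and has $\Delta p(R)=0$. Its functions $K$ and $\eta$ join continuously to an outgoing vacuum solution.

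### Two wave equations

Eliminate $\eta$, $\xi$ and $V$ by (3a)–(3c). Then (3d), (3f) and (3e) become

$$8\pi\delta p=-\varpi K-\frac{fS'}r-f\Phi'K'-\frac{L-2}{2r^2}S-\Big(\frac{4m}{r^3}+8\pi p\Big)H,\tag{4a}$$

$$8\pi\delta\rho=fK''+f\Big(\frac2r-\Lambda'\Big)K'-\frac{LK}{r^2}-\frac{fS'}r-\frac{L+2}{2r^2}S+8\pi\rho H,\tag{4b}$$

$$16\pi\delta\sigma=fS''+f\Big(5\Phi'-\Lambda'-\frac2r\Big)S'+\Big(\varpi-\frac{L-2}{r^2}\Big)S+UH,\tag{4c}$$

where $U=4f\Phi'^2-12m/r^3+16\pi(\rho-\sigma)$. With (2), these form a closed system for $S$ and $K$. Conversely, any solution gives $\eta,\xi,V$ through (3a)–(3c), and (3g) follows from the Bianchi identity.

### Fluid variables adapted to the surface

Put

$$A=\tfrac12H+\Phi'\xi,\qquad x=ra-\frac{LA}{2r\varpi},\qquad y=\Delta p .$$

Differentiate $a$ and $A$, writing $\xi'=e_r-\Lambda'\xi+H/2$ and using (1), (3b) and (3c). In $A'$ also use (3d). This gives

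$$a'=\frac{e_r}r+\Big(\Phi'-\frac1r\Big)a-\frac{L\eta}{2fr^2},\qquad fA'=\varpi(\xi-2\eta-x)+f\Phi'e_r+4\pi ry-P,\tag{5}$$

$$P=\Big(\frac{2m}{r^2}+rf\Phi'^2+\frac L2\Phi'\Big)a+\frac{L(1+r\Phi')}{4r^2}\Xi .$$

Equations (3e) and (2) take the forms

$$e_t=\frac xr-\frac{L}{2r^2\varpi w_t}\Big[y-\Delta\sigma+\sigma A+\Big(\sigma'+\frac{2\sigma}r\Big)\xi\Big],\qquad \Delta\sigma=sy+ps_\mu(\mu'\xi-\epsilon fH).\tag{6}$$

The Lagrangian form of (3g) is

$$y'+\Phi'\Delta w+wA'+2\Delta\sigma/r+2\sigma a'=\varpi w(\xi-2\eta)/f .$$

Inserting (5) and (3f), we find

$$y'=\frac wf(\varpi x+P)-(\Lambda'+2\Phi')y-\frac{2\Delta\sigma}r-2\sigma a'+2\Phi'w_te_t.\tag{7a}$$

Differentiating $x$ with (5), and using (3d) for the combination $2DA+\varpi r\Xi$, gives

$$x'=\Phi'x+e_r-\frac{L}{4fr^2\varpi}\Big[2rf\Phi'e_r+2rD\Phi'a+(\tfrac L2-1)K+\tfrac L2\Phi'\Xi-16\pi r\sigma\xi-2rP\Big].\tag{7b}$$

So far everything is exact.

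From now on $\operatorname{Re}\omega$ is large and $|\operatorname{Im}\omega|\le1/R$. Fix $z_1\in(0,T_g)$ and consider $0<z\le z_1$. Let $[\,\cdots]_k$ denote a linear combination of the listed variables, each coefficient being $\omega^{-k}$ times a convergent series in $\omega^{-2}$ with terms in $\mathcal A$.

Equations (3c), (3d) and the definition of $x$ are linear algebraic equations for $\eta,K,\xi$. Solving them by a Neumann series gives

$$K=-\frac{fS'}{r\varpi}-\frac{8\pi y}\varpi+[S,px]_2+[S',y]_4,\qquad \xi=x-\frac{fS'}{2\varpi}-\frac{4\pi ry}{\varpi}+[S,x]_2+[S',y]_4,$$

$$\Xi=[S,y,px]_2+[S']_4,\qquad a=x/r+[S,x]_2+[S',y]_4 .$$

Let $\Pi=wc^2$ and $\Psi=e^{2\Phi}S/r$. Using $\mu'-8\pi rw\in\mathcal A$ and $U-16\pi w\in\mathcal A$, equations (7) and (4c) become

$$x'=-\frac y\Pi+\Big(\Phi'-\frac{2w_t}{rw}\Big)x+\Big[\frac y\Pi,x,\frac pwS\Big]_2+[S,S']_4,\tag{8a}$$

$$y'=\frac{\varpi w}fx-\Lambda'y+\frac{8\pi fs_\mu pw}{\varpi}S'+\frac{2\epsilon fps_\mu}rS+[y,wx]_0+w[S,y]_2+p[S']_2+w[S']_4,\tag{8b}$$

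$$\ddot\Psi+\omega^2\Psi=\frac{16\pi e^{4\Phi}}r\Big\{sy+s\Phi'wx+(8\pi-4\pi r\Phi's)\frac{wy}\varpi\Big\}+[px]_0+[y,wx]_2+w[y]_4+\dots\tag{8c}$$

The terms omitted in (8c) have the forms $[S]_0+[S']_2$ and $w([S]_0+[S']_2)$.

### Normal form for a polytropic envelope

Sound waves have their last wavelength at $z\sim\omega^{-2}$, which suggests the following bookkeeping. A function is *of order* $z^b$ if its $j$th derivative is $O(z^{b-j})$ for every $j$. A series $\sum_j\omega^{-j}h_j(z)$ has *weight* $k$ if each $h_j$ is of order $z^{(k-j)/2}$.

Set $\nu=2N+2$, which is the weight of $p$. Let $\mathcal T_k$ consist of sums of two series: a *smooth part* of weight $k$, whose terms are smooth at $z=0$, and a *non-smooth part* of weight $k+\nu$. Then

$$\mathcal T_k\mathcal T_{k'}\subset\mathcal T_{k+k'},\qquad \dot{\mathcal T}_k\subset\mathcal T_{k-2},\qquad \mathcal A\subset\mathcal T_0,\qquad z,\ \omega^{-2},\ p/w,\ w\omega^{-4}\in\mathcal T_2 .$$

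The first two terms in the braces of (8c) are nearly a total derivative. Let $\Gamma_1=1+1/N$, the surface value of $\Pi/p$, and let $\varpi_R=\varpi(R)$. Define

$$\Upsilon=-\Gamma_1se^\Lambda px+\frac{Fe^\Lambda y}{\varpi_R},\qquad F=f\Phi's+\Gamma_1e^{-3\Lambda}\frac{(se^\Lambda p)'}w .$$

By (8a) and (8b),

$$e^\Lambda(sy+s\Phi'wx)=\Upsilon'-F'e^\Lambda y/\varpi_R ,$$

up to $\mathcal T_2$-multiples of $y$ and $wx$, and terms in $S,S'$ smaller than those omitted in (8c).

To find $F'$, note that

$$F=(1-\Gamma_1)f\Phi's+4\pi R\Gamma_1(s+2fs_\mu)p\quad\text{modulo } z\mathcal A .$$

Modulo $\mathcal A$, and with coefficients evaluated at $R$, equations (1) give

$$\Lambda'\equiv4\pi Rw/f,\quad \mu'\equiv2f\Lambda',\quad \Phi''\equiv(\Phi'+1/R)\Lambda',\quad p'\equiv-\Phi'w .$$

Since $2fR\Phi'=\mu$ at the surface, it follows that

$$-F'\equiv4\pi w\big[(\Gamma_1-1)s+R\Phi's+(2\Gamma_1-1)\mu s_\mu\big].$$

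Adding the third term in the braces of (8c), we obtain

$$-F'+(8\pi-4\pi R\Phi's)w\equiv\frac{4\pi C}Nw,\qquad C=\big[2N+s+(N+2)\mu s_\mu\big]_{r=R}.\tag{9}$$

Introduce the vector $\mathbf u$ with components

$$u_1=\Psi,\qquad u_2=\omega^{-1}\big(\dot\Psi+16\pi(e^{3\Phi}/r)_R\Upsilon\big).$$

Also replace $x$ by $-x+8\pi(rf^2s_\mu)_R\,pu_2/\omega^3$, keeping the name $x$. This removes the leading $pwS'$ term from (8b). Because $\dot p\simeq Mw/R^2$, it creates a term proportional to $wu_2$ in (8a). The system becomes

$$\begin{aligned}
\dot{\mathbf u}&=(\omega\mathsf J+\mathsf B)\mathbf u+\mathbf b_1wx+(\mathbf b_2+\omega^{-3}w\hat{\mathbf k})y,\\
\dot x&=\alpha_1x-\beta y/\Pi+(\mathbf d_1+\omega^{-3}w\mathbf k)\cdot\mathbf u,\\
\dot y&=\omega^2\gamma wx+\alpha_2y+w\,\mathbf d_2\cdot\mathbf u .
\end{aligned}\tag{10}$$

Here $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $\mathbf k=(0,k_a)$ and $\hat{\mathbf k}=(0,k_e)$, with the surface constants

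$$k_a=4\pi f^2\mu s_\mu,\qquad k_e=\frac{64\pi^2f^3C}{NR}.\tag{11}$$

The other coefficients are convergent series in $1/\omega$, whose terms have non-smooth parts of order $z^N$. With $\gamma_0=e^{\Lambda-\Phi}$, equations (8) show that

- $\omega\mathsf B$, $\alpha_1$ and $\alpha_2$ lie in $\mathcal T_0+w\mathcal T_0$ and are $O(1)$;
- $\beta-1/\gamma_0$ and $\gamma-\gamma_0$ lie in $\omega^{-2}\mathcal T_0$ and are $O(\omega^{-2})$;
- $\mathbf b_1,\mathbf d_2\in\mathcal T_2$ are $O(1)$, and $\mathbf b_2,\mathbf d_1\in\mathcal T_2$ are $O(\omega^{-1})$.

For $Y=(\mathbf u,x,y)$, define the adjoint system by requiring that

$$\mathcal B(Y,\tilde Y)=\mathbf u^T\mathsf J\tilde{\mathbf u}+x\tilde y-y\tilde x$$

be independent of $z$. Differentiating shows that the adjoint system again has the form (10) and the three listed properties. In it, $(\alpha_1,\alpha_2)$ is replaced by $(-\alpha_2,-\alpha_1)$, and $\mathbf k$ by $\mathsf J^T\hat{\mathbf k}=(-k_e,0)$.

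### The outgoing condition

When $y(0)=0$, equations (3c) and (3d) make $S$ and $S'$ continuous at the surface. Outside the star, $Z=\Xi/D$ is the Zerilli function. Equations (3a) and (3b) give $\eta=\frac r2\,dZ/dr_*+O(Z)$.

The outgoing solution satisfies $dZ/dr_*=i\omega Z\,(1+O(\omega^{-1}))$ at $R$. This holds throughout our strip, by Volterra iteration along the ray $r=R+i[0,\infty)$. Equations (3c) and (3d) then give $\Psi\simeq-\omega^2Z$ and $\dot\Psi\simeq-\omega^2\dot Z$. The boundary conditions at the surface are therefore

$$y(0)=0,\qquad \mathcal E(Y):=u_2(0)+\big(i+O(\omega^{-1})\big)u_1(0)=0.\tag{12}$$

## 4 High-frequency solutions

Below, $O(\omega^{-\infty})$ means an error of any prescribed order, obtained by truncating all series late enough. We first show that light and sound do not mix at the centre.

**Lemma 1.** *There are two independent solutions $Y_g$ and $Y_s$ that are regular at the centre, analytic in $\omega$, and real for real $\omega$. On compact subsets of $(0,R)$, or of $(0,R]$ in case (S), each variable of $Y_g$ equals $\sum_\pm e^{\pm i\omega r_*}\sum_j\omega^{-j}h_j^\pm(r)+O(\omega^{-\infty})$. The same holds for $Y_s$ with $r_s$ in place of $r_*$. To leading order, $S\propto\sin(\omega r_*-l\pi/2)$ in $Y_g$ and $K\propto\sin(\omega r_s-l\pi/2)$ in $Y_s$, with non-vanishing amplitudes.*

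*Proof.* The functions $s/r^2$, $\epsilon s_\mu/r^2$ and $U/r^2$ are smooth and even. So (2) and (4) give, for $\chi=(S/r^2,K)$,

$$\chi''+\frac2r\chi'-\frac L{r^2}\chi+r\mathsf P\chi'+\mathsf Q\chi+\omega^2e^{2\Lambda-2\Phi}\begin{pmatrix}1&2s/r^2\\0&c^{-2}\end{pmatrix}\chi=0,$$

with smooth even matrices $\mathsf P,\mathsf Q$.

Since $c\ne1$, the last matrix can be diagonalized smoothly. Take $\varrho=r_*$ or $\varrho=r_s$ as the radial coordinate, and factor out $\varrho^l$. Within this proof, primes now denote $d/d\varrho$. With $d=2l+2$ and new smooth even $\mathsf P,\mathsf Q$, the equation becomes

$$(\mathcal P_0+\omega^2\mathsf M)\chi=0,\qquad \mathcal P_0=\partial_\varrho^2+(d/\varrho+\varrho\mathsf P)\partial_\varrho+\mathsf Q,$$

where $\mathsf M={\rm diag}(1,m_2)$ and $0<m_2\ne1$.

Let $\psi=(\omega\varrho)^{-l}j_l(\omega\varrho)$ and try

$$\chi=\sum_j\omega^{-2j}(A_j\psi+\omega^{-2}B_j\psi'),$$

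with $A_j$ even and $B_j$ odd. The coefficients of $\psi'$ and $\psi$ vanish if

$$2A_j'+\varrho\mathsf PA_j+(\mathsf M-1)B_j+\mathcal P_1B_{j-1}=0,$$

$$2B_j'+\varrho\mathsf PB_j=\mathcal P_0A_j+(\mathsf M-1)A_{j+1},$$

where $\mathcal P_1B=(\partial_\varrho+\varrho\mathsf P)(B'-dB/\varrho)+\mathsf QB$.

Start with $B_{-1}=0$, $A_0^{(2)}=0$ and $A_0^{(1)}(0)=1$. The equations determine $A_j^{(1)},B_j^{(2)},B_j^{(1)},A_{j+1}^{(2)}$ in that order. Each step is either a regular first-order equation or a division by $m_2-1$, and each preserves smoothness and parity.

Compare a truncated series with the exact regular solution that has the same central value. Apply Gronwall's inequality to $|\chi'|^2+|\omega|^2\chi^\dagger\mathsf M\chi$ for their difference. The singular term $d/\varrho$ has the favourable sign, so the difference is $O(\omega^{-\infty})$. The two choices of $\varrho$ give independent central values. ∎

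The rest of this section concerns case (P). The point $z=0$ is a regular singular point of (10). Every solution has limits $\mathbf u(0)$ and $y(0)$, and satisfies $x=O(z^{-N})$. Call a solution *surface-regular* if $y(0)=0$. It is then determined by $\mathbf u(0)$ and $x(0)$, and depends analytically on $\omega$.

Let $\tau=\int_0^zdz/c$ and, since time no longer appears, write $t=\omega\tau$. Define

$$\mathbf U=\omega^{1/2}\mathbf u,\qquad \mathbf v=G^{-1}(\omega\zeta x,\ y/\zeta),\qquad \zeta^2=\gamma_0wc,\qquad G=\exp\tfrac12\!\int_0^z(\alpha_1+\alpha_2)\big|_{\omega=\infty}dz .$$

Then $\omega\mathcal B=\mathbf U^T\mathsf J\tilde{\mathbf U}+\mathbf v^T\mathsf J\tilde{\mathbf v}$. We also need the constant

$$C_\omega^2=\frac{\omega w_0g}{\pi f(R)}\,\Gamma(N+1)^2\Big(\frac g{\omega^2}\Big)^N .$$

**Lemma 2.** *Let a surface-regular solution of (10), or of its adjoint, satisfy $|\mathbf U(0)|+|C_\omega x(0)|\le1$. Put $m_0(t)=\min(1,|t|)^{N+1/2}$. Then, uniformly on $(0,z_1]$,*

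$$\mathbf U=e^{\omega z\mathsf J}\mathbf U(0)+o(1),\qquad \mathbf v=C_\omega x(0)\sqrt{\pi t/2}\,\big(J_N(t),J_{N+1}(t)\big)+o(1)\,m_0(t).$$

*Proof.* In these variables, (10) reads

$$\frac{d\mathbf U}{d\tau}=c\big(\omega\mathsf J+O(\omega^{-1})\big)\mathbf U+O(\omega^{-1/2}\tau^{N+1/2})\mathbf v,$$

$$\frac{d\mathbf v}{d\tau}=\begin{pmatrix}h&-\omega\\\omega&-h\end{pmatrix}\mathbf v+O(\omega^{-1})\mathbf v+O(\omega^{-1/2}\tau^{N+1/2})\mathbf U,$$

where $h=(N+\frac12)/\tau+O(\tau)$ and $dh/d\tau=O(\tau^{-2})$.

With $h=(N+\frac12)/\tau$ and no error terms, the stated Bessel vector is the regular solution, and $C_\omega$ normalizes it to the given $x(0)$. The forward propagator of this Bessel system from $t'$ to $t$ is $O(m_0(t)/m_0(t'))$. Volterra iteration in the norm $|\mathbf U|+|\mathbf v|/m_0$ proves the claim for $|t|\le T$, for any fixed $T$.

For $|t|\ge T$, the transformation $1+\frac h{2\omega}\begin{pmatrix}0&1\\1&0\end{pmatrix}$ removes $h$. It leaves error terms whose integral is $O(1/T)+o(1)$. Let $\omega\to\infty$ and then $T\to\infty$. ∎

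The actual conversion between light and sound is far smaller than these errors. To isolate it, we look for solutions in which the fluid follows the gravitational wave:

$$x=X\mathbf u,\qquad y=\Pi W\mathbf u,$$

with row vectors $X$ and $W$. Then $\dot{\mathbf u}=\mathsf C\mathbf u$, where

$$\mathsf C=\omega\mathsf J+\mathsf B+w\mathbf b_1X+\Pi(\mathbf b_2+\omega^{-3}w\hat{\mathbf k})W .$$

The last two equations of (10) require the vanishing of

$$\begin{aligned}
\mathcal R_1&=\dot X+X\mathsf C-\alpha_1X+\beta W-\mathbf d_1-\omega^{-3}w\mathbf k,\\
\mathcal R_2&=c^2(\dot W+W\mathsf C-\alpha_2W)+(\dot\Pi/w)W-\omega^2\gamma X-\mathbf d_2 .
\end{aligned}\tag{13}$$

For $X=O(\omega^{-2})$ and $W=O(\omega^{-1})$, the leading equations have the form $W/\gamma_0+\omega X\mathsf J=r_1$ and $c^2\omega W\mathsf J-\omega^2\gamma_0X=r_2$. Their solution is

$$X=\frac{c^2\omega r_1\mathsf J-r_2/\gamma_0}{\omega^2(1-c^2)},\qquad W=\gamma_0(r_1-\omega X\mathsf J).$$

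Every other term containing $X$ or $W$ gains a power of $1/\omega$. Hence (13) has a unique formal solution in powers of $1/\omega$.

Sources $r_i\in\mathcal T_2$ give $(X,W)\in\mathcal T_4\times\mathcal T_2$, and the other terms map this class back into $\mathcal T_2$. The only source outside $\mathcal T_2$ is $\omega^{-3}w\mathbf k$, of weight $\nu+1$. It is removed by series $X^*,W^*$ made of pure powers of $z$, homogeneous of weights $\nu+3$ and $\nu+1$, which solve

$$\dot X^*+fW^*=\omega^{-3}w_0z^N\mathbf k,\qquad g\big(z\dot W^*+(N+1)W^*\big)=\omega^2X^*/f.\tag{14}$$

Here and below, $f$, $\mu$, $s$ and $s_\mu$ take their surface values. Inserting $X^*,W^*$ in (13) leaves new terms of weight $\nu+2$. Therefore

$$X-X^*\in\mathcal T_4,\qquad W-W^*\in\mathcal T_2.\tag{15}$$

Truncate the series $X$ and $W$. For real $\omega$, multiply their non-smooth parts by a smooth cutoff that vanishes for $\omega^2z\le\frac12$ and equals one for $\omega^2z\ge1$. Solving $\dot{\mathbf u}=\mathsf C\mathbf u$ exactly now gives approximate solutions $Y_{\rm app}$, with

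$$\mathbf u=\big(e^{\omega z\mathsf J}+O(\omega^{-1})\big)\mathbf u(0),\qquad y(0)=0 .$$

The same construction applies to the adjoint system.

**Lemma 3.** *(a) Near $z_1$, and in the whole strip, $Y_g$ satisfies $x=X\mathbf u$ and $y=\Pi W\mathbf u$ up to $O(\omega^{-\infty})$. Moreover, $\mathcal B(\tilde Y_{\rm app},Y_s)=O(\omega^{-\infty})$ there for every approximate adjoint solution with $|\tilde{\mathbf u}|\le1$.*

*(b) Let $\omega$ be real, and let $\tilde Y$ be a surface-regular adjoint solution with $\tilde{\mathbf U}(0)=o(C_\omega\tilde x(0))$. Then*

$$\mathcal B(Y_{\rm app},\tilde Y)\Big|_0^{z_1}=-\mathcal I\,\tilde x(0)\big[\mathbf k\cdot\mathbf u(0)+o(|\mathbf u(0)|)\big],$$

$$\mathcal I=\frac{w_0^2}{f\omega}\,\frac{\Gamma(N+1)\Gamma(2N+2)}{\Gamma(-N)}\Big(\frac g{\omega^2}\Big)^{2N+2}.$$

*Part (b) also holds with the system and its adjoint exchanged.*

*Proof.* (a) The pair $(\omega(x-X\mathbf u),\,y-\Pi W\mathbf u)$ satisfies, up to $O(\omega^{-\infty})$, a homogeneous system whose leading matrix has eigenvalues $\pm i\omega/c$. For $Y_g$ this pair has an expansion in $e^{\pm i\omega z}$. Since $c\ne1$, the lowest coefficient of that expansion must vanish. By induction, all coefficients vanish.

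Similarly, write $\mathcal B(\tilde Y_{\rm app},Y_s)=\tilde{\mathbf u}^T\mathsf J\mathbf u^\sharp$, where $\mathbf u^\sharp$ is linear in $Y_s$. This expression is constant up to $O(\omega^{-\infty})$ for all choices of $\tilde{\mathbf u}$. Hence $\dot{\mathbf u}^\sharp=(\omega\mathsf J+O(\omega^{-1}))\mathbf u^\sharp+O(\omega^{-\infty})$. But $\mathbf u^\sharp$ has an expansion in $e^{\pm i\omega r_s}$, so it vanishes to all orders.

(b) Let $\mathcal R_i^*$ be the residuals of (14) for the truncated and cut-off $X^*,W^*$. Each is $\omega^{-\nu-1}$ times a bounded function of $\omega^2z$ that decays as a high power. For any prescribed $j_*$, a late enough truncation gives

$$\mathcal R_i=\mathcal R_i^*+O\big(\omega^{-\nu-2}(1+\omega^2z)^{-j_*}\big)+O(\omega^{-\infty}).\tag{16}$$

Indeed, the smooth parts solve the smooth part of (13) up to $O(\omega^{-\infty})$. By (15), the non-smooth terms not included in $\mathcal R_i^*$ have weight $\nu+2$. For $\omega^2z\le1$ they are $O(\omega^{-\nu-2})$, because the cutoff removes all negative powers of $z$ near the surface. For $\omega^2z\ge1$ only terms with a high power $\omega^{-j}$ survive, and each is $O(\omega^{-\nu-2}(\omega^2z)^{(\nu+2-j)/2})$.

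Now

$$\frac d{dz}\mathcal B(Y_{\rm app},\tilde Y)=(\mathcal R_1\mathbf u)\tilde y-w(\mathcal R_2\mathbf u)\tilde x .$$

Rescale the integral with the variable $\omega^2z$. By Lemma 2, the rescaled $\tilde x$ and $\tilde y$ are polynomially bounded. At fixed $\omega^2z$ they approach $\tilde x(0)$ times

$$x_0=\Gamma(N+1)\frac{J_N(t)}{(t/2)^N},\qquad y_0=\frac{\omega^2w_0z^{N+1}}f\,\Gamma(N+1)\frac{J_{N+1}(t)}{(t/2)^{N+1}},\qquad t=2\omega\sqrt{z/g}.$$

By (16) and dominated convergence, the leading contribution is

$$\tilde x(0)\int_0^\infty(\mathcal R_1^*y_0-w_0z^N\mathcal R_2^*x_0)\,dz\;\mathbf u(0).$$

The integrand equals

$$\frac d{dz}\big(X^*y_0-w_0gz^{N+1}W^*x_0\big)-\omega^{-3}w_0z^Ny_0\,\mathbf k .$$

Insert a factor $e^{-\delta t}$ and let $\delta\downarrow0$. The total derivative contributes $\delta$ times a bounded Abel integral of powers and Bessel functions, so it drops out. The remaining term is evaluated with the classical formula [13]

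$$\lim_{\delta\downarrow0}\int_0^\infty e^{-\delta t}(t/2)^{3N+2}J_{N+1}(t)\,dt=\frac{\Gamma(2N+2)}{\Gamma(-N)},$$

and gives $-\mathcal I\mathbf k$. ∎

## 5 Oscillation spectrum

### Stars with a polytropic envelope

**Theorem 1.** *In case (P), for each $l\ge2$, the quasinormal frequencies with large positive real part and $|\operatorname{Im}\omega|\le1/R$ are simple and satisfy*

$$\omega_n=\frac\pi{T_s}\Big(n+\frac l2+\frac N2+\frac14\Big)+o(1),\tag{17}$$

$$\operatorname{Im}\omega_n=\frac{\mathcal K}{|\omega_n|^{6N+10}}\Big[\mu s_\mu C\,\sin\big(2T_g\operatorname{Re}\omega_n-l\pi\big)+o(1)\Big].\tag{18}$$

*Here $C=2N+s+(N+2)\mu s_\mu$ is evaluated at the surface, and*

$$\mathcal K=\frac{128\pi^4f^4\rho_*^3g^{6N+3}}{NRT_s}\bigg[\frac{\Gamma(2N+2)}{\Gamma(-N)}\bigg]^2>0 .$$

*Proof.* Put

$$\varphi=\omega T_g-\frac{l\pi}2,\qquad \theta_N=\frac{N\pi}2+\frac\pi4,\qquad \Theta=\omega T_s-\frac{l\pi}2-\theta_N .$$

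By Lemmas 1 and 3(a), we may normalize the two solutions so that at $z_1$

$$\mathbf u_g=\big(\sin(\varphi-\omega z),-\cos(\varphi-\omega z)\big)+O(\omega^{-1}),\qquad \mathbf v_g=O(\omega^{-1}),$$

$$\mathbf v_s=\big(-\cos(\Theta+\theta_N-t),\ \sin(\Theta+\theta_N-t)\big)+O(\omega^{-1}),\qquad \mathbf u_s=O(\omega^{-2}).$$

The estimate of $\mathbf u_s$ is the leading balance in the first equation of (10).

Both functionals in (12) are pairings with surface-regular adjoint solutions. For $-y(0)$, the adjoint data are $\tilde{\mathbf u}(0)=0$ and $\tilde x(0)=1$. For $\mathcal E$, they are $\tilde{\mathbf u}(0)=(-1,\,i+O(\omega^{-1}))$ and $\tilde x(0)=0$. Evaluating the pairings at $z_1$ with Lemma 2 gives

$$y_s(0)=\frac{C_\omega}\omega\big(\sin\Theta+o(1)\big),\qquad \mathcal E(Y_g)=-e^{-i\varphi}+o(1),$$

$$y_g(0)=o(C_\omega\omega^{-1/2}),\qquad \mathcal E(Y_s)=o(\omega^{-1/2}).$$

A combination of $Y_g$ and $Y_s$ satisfies (12) exactly at the zeros of the analytic function

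$$\mathcal F(\omega)=\frac\omega{C_\omega}\bigg[y_s(0)-\frac{y_g(0)\,\mathcal E(Y_s)}{\mathcal E(Y_g)}\bigg]=\sin\Theta+o(1).\tag{19}$$

Rouché's theorem gives simplicity and (17). It also shows that $y_s(0)$ has exactly one zero $\omega_n^0$ near each $\omega_n$. This zero is real, because $y_s(0)$ is real on the real axis. By Cauchy's estimate, $d\mathcal F/d\omega=(-1)^nT_s+o(1)$ near these zeros. Consequently

$$\omega_n-\omega_n^0=-(-1)^n\,T_s^{-1}\mathcal F(\omega_n^0)\,(1+o(1)).\tag{20}$$

It remains to evaluate two small amplitudes at $\omega=\omega_n^0$.

For absorption, Lemma 3(a) lets us replace $Y_g$ at $z_1$ by an approximate solution with $\mathbf u(0)=(\sin\varphi,-\cos\varphi)+o(1)$. Pair it with the adjoint solution that represents $-y(0)$. This pairing vanishes at $z=0$, so Lemma 3(b) gives

$$y_g(0)=-\mathcal I\,\big(k_a\cos\varphi+o(1)\big).\tag{21}$$

For emission, note that $Y_s$ is surface-regular at $\omega_n^0$. Lemma 2 gives $C_\omega x_s(0)=-(-1)^n+o(1)$ and $\mathbf U_s(0)=o(1)$. Apply Lemma 3(b) to $\mathcal B(\tilde Y_{\rm app},Y_s)$, with $\mathbf k$ replaced by $(-k_e,0)$. The value at $z_1$ is negligible by Lemma 3(a), and the value at $z=0$ is $\tilde{\mathbf u}^T\mathsf J\mathbf u_s$. Since $\tilde{\mathbf u}(0)$ is arbitrary,

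$$\mathbf u_s(0)=-\mathcal I\,x_s(0)\big[(0,k_e)+o(1)\big].\tag{22}$$

Substituting (21) and (22) in (19) and (20), we find

$$\omega_n-\omega_n^0=\frac{\omega\,\mathcal I^2}{C_\omega^2T_s}\big[k_ak_e\,e^{i\varphi}\cos\varphi+o(1)\big].$$

The imaginary part, with (11) and $w_0=\rho_*g^N$, is (18). ∎

**Corollary.** *Suppose that $s_\mu C\ne0$ at the surface. Then for each $l\ge2$ a positive fraction of the overtones grows exponentially, except possibly when $T_s=2T_g$ and $l+N+\frac12$ is an even integer. If $T_g/T_s$ is irrational, the fraction is one half.*

*Proof.* By (17), the phase in (18) is $2\pi nT_g/T_s+{\rm const}+o(1)$, and $0<T_g/T_s<1$.

If $T_g/T_s\ne\frac12$, the sine has mean $0$ and mean square $\frac12$ over $n$. Thus, for either sign, it has that sign and stays away from zero for a positive fraction of $n$. For an irrational ratio, equidistribution gives the fraction $\frac12$.

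If $T_g/T_s=\frac12$, the sine alternates in sign, and its modulus tends to $|\sin\pi(l/2+N/2+1/4)|$. ∎

For EOS II the number $l+N+\frac12$ is never an integer, so the exception does not arise. The condition $s_\mu C\ne0$ becomes

| Model | $C$ | Excluded surface values |
|---|---|---|
| $s=\lambda\mu$, $\epsilon=0$ (as in [2]) | $2N+(N+3)\lambda\mu$ | $\lambda=0$ and $\lambda\mu=-2/5.02$ |
| $s=\lambda\mu^2$, $\epsilon=1$ (as in [4]) | $2N+(2N+5)\lambda\mu^2$ | $\lambda=0$ and $\lambda\mu^2=-2/8.7$ |

Every other star of these two families that satisfies the assumptions of section 2 has infinitely many growing modes in every multipole $l\ge2$. This includes every $\lambda>0$ and every sufficiently small $\lambda<0$.

### Self-bound stars

**Theorem 2.** *In case (S), for each $l\ge2$, the high overtones satisfy $\omega_n=\pi(n+l/2)/T_s+o(1)$ and*

$$\operatorname{Im}\omega_n=\frac{32\pi f^3\rho Mc^3(1+c^2)}{R^3T_s(1-c^2)^3\,|\omega_n|^4}\Big[\epsilon\,ss_\mu\sin^2\Big(T_g\operatorname{Re}\omega_n-\frac{l\pi}2\Big)+o(1)\Big],\tag{23}$$

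*with all stellar quantities evaluated at the surface.*

*Proof.* Lemma 1 now holds up to the surface. We can therefore use (8) directly, with $\mathbf u=(\Psi,\dot\Psi/\omega)$. The conditions (12) are unchanged.

Normalize $Y_g$ by $\mathbf u_g(0)=(\sin\varphi,-\cos\varphi)+O(\omega^{-1})$. Since $p\simeq\rho Mz/R^2$, the metric terms that (8b) contributes to $\dot y$ are

$$g_1zu_1+O(z^2+z\omega^{-1}+\omega^{-2}),\qquad g_1=-2\epsilon fs_\mu\rho M/R^2 .$$

The metric terms in (8a) are $O(z\omega^{-2}+\omega^{-3})$.

Eliminate $x$. For a component of $u_1$ with leading behaviour $e^{\pm i\omega z}$, write

$$y=e^{\pm i\omega z}(\omega^{-1}y_1+\omega^{-2}y_2+\dots).$$

The terms of order $\omega$, and those of order $1$ at $z=0$, give respectively

$$(c^{-2}-1)y_1=\pm ig_1z+O(z^2),\qquad (c^{-2}-1)y_2(0)\pm2i\dot y_1(0)=g_1 .$$

Hence

$$y_g(0)=\frac{g_1c^2(1+c^2)}{\omega^2(1-c^2)^2}\sin\varphi+O(\omega^{-3}).$$

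Normalize $Y_s$ by $y_s(0)=\sin\Theta+O(\omega^{-1})$, where now $\Theta=\omega T_s-l\pi/2$. The leading balance in (8c) is

$$\Psi=-\frac{16\pi f^2sc^2}{R\omega^2(1-c^2)}\,y .$$

At a real zero of $y_s(0)$ we have $\dot y_s\simeq-(\omega/c)\cos\Theta$, so

$$\mathcal E(Y_s)=\frac{16\pi f^2sc\cos\Theta}{R\omega^2(1-c^2)}+O(\omega^{-3}).$$

The bracket in (19) equals $\sin\Theta+o(1)$, and the argument leading to (20) applies again. It gives

$$\omega_n-\omega_n^0=-\frac{e^{i\varphi}\,y_g(0)\,\mathcal E(Y_s)}{T_s\cos\Theta}+o(\omega^{-4}).$$

The imaginary part is (23). ∎

For the H-model of [4], $\epsilon ss_\mu=2\lambda^2\mu^3$. The squared sine in (23) has mean $\frac12$, because $0<T_g/T_s<1$. Thus every self-bound H-model star with $\lambda\ne0$ has a positive fraction of growing overtones in every multipole $l\ge2$, with no exceptional parameter values. If $T_g/T_s$ is irrational, all overtones outside a set of density zero grow.

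## 6 Conclusions

We have obtained the high $p$-mode frequencies of quasilocal anisotropic stars in full general relativity, including their imaginary parts. The instability seen numerically in [4] is not confined to ranges of strong anisotropy. Outside the degenerate cases stated above, it is present for every non-zero anisotropy, in every radiating multipole, and in infinitely many modes. A computation that finds the first few overtones damped therefore does not establish stability, and no non-zero bound on $|\lambda|$ restores it.

The cause is visible in (21) and (22). In a polytropic envelope, absorption is controlled by the gradient of the gravitational wave at the surface, while emission is controlled by its value. Their product changes sign as the overtone number increases. In a self-bound star the two amplitudes are in phase, and for the H-model their product has the sign that drives the mode.

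The results have three limits.

- They concern the prescription (2), with no angular part in $\delta k^a$. They do not cover the Lie-dragged direction of [6], the Bowers–Liang law, or theories derived from material properties, such as liquid-crystal fluids [14] and elastic stars [15].
- For integer $N$, or for $C=0$, the leading coefficient in (18) vanishes, and we leave stability undecided.
- We do not locate the lowest unstable overtone. The growth rates also fall rapidly with $n$, so viscosity, which is absent from these models, may suppress the high overtones of a real star.

The theorems are therefore best read as a restriction on quasilocal models: within the class treated here, they generically fail to describe linearly stable stars.
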